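# A short proof of Boutin's theorem on the cost of 2-distinguishing hypercubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutin determined, by a pair of recursions, the least size of a vertex set of the hypercube $Q_n$ that no non-identity automorphism preserves. We give a short, self-contained proof of the full theorem. It rests on one existence statement: such a set of size $m$ exists whenever $5\le m\le 2^{n-1}$ and $4\le n\le 2^{m-2}$. No exhaustive search or sporadic example is needed.

## 1. Introduction

When a group acts on a set, call a subset *rigid* if only the identity maps it onto itself. Call a pair $(m,n)$ of nonnegative integers *feasible* if $Q_n$ has a set of $m$ vertices that is rigid under $\operatorname{Aut}(Q_n)$. For $n\ge4$ and $m\ge5$, respectively, put
$$
\rho_n=\min\{m:(m,n)\text{ is feasible}\},\qquad
\nu_m=\min\{n:(m,n)\text{ is feasible}\}.
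$$
We will see that these minima exist. The number $\rho_n=\rho(Q_n)$ is the *cost of 2-distinguishing* $Q_n$.

**Theorem (Boutin [3]).** *Let $m\ge5$ and $n\ge4$.*

**(a)** *We have*
$$
(m,n)\text{ is feasible}\iff \nu_m\le n\le 2^{m-1}-\nu_m\iff \rho_n\le m\le 2^n-\rho_n .
$$

**(b)** *$\rho_n=5$ if and only if $n\le12$, and $\nu_m=4$ if and only if $m\le11$.*

**(c)** *For $m\ge6$,*
$$\rho_n=m\iff 2^{m-2}-\nu_{m-1}+1\le n\le 2^{m-1}-\nu_m .$$

**(d)** *For $n\ge5$,*
$$\nu_m=n\iff 2^{n-1}-\rho_{n-1}+1\le m\le 2^{n}-\rho_n .$$

**(e)** *For $n\ge5$, $\rho_n\in\{1+\lceil\log_2n\rceil,\ 2+\lceil\log_2n\rceil\}$.*

The statement follows the body of [3], which differs from its abstract in two places. Our $\nu_m$ is the parameter defined in [3, Section 5] and used in the proofs there. Also, (e) requires $n\ge5$, since $\rho_4=5$.

### Previous work

Bogstad and Cowen [1] showed that $Q_n$ has a rigid set for every $n\ge4$. In response to a question of Imrich, Boutin [2] proved that $\lceil\log_2n\rceil+1\le\rho_n\le2\lceil\log_2n\rceil-1$ for $n\ge5$. She then proved the Theorem in [3], using a complementation theorem that she credits to Stong. I know of no other proof. The later paper [4] quotes the result from [3].

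The proof in [3] (I refer to the arXiv version) builds asymmetric binary matrices of shapes $m\times m$, $m\times(m-1)$, $m\times\lfloor m/2\rfloor$ and $\lfloor n/2\rfloor\times n$. It then uses padding lemmas and complementation to cover four ranges of $n$. The cases $m\le11$ and $n\le12$ need an appendix with five explicit matrices and further case analysis. The lower bounds use an exhaustive check of $4\times4$ matrices and separate monotonicity lemmas. Several statements with the roles of rows and columns exchanged are left to analogous arguments.

### What is new

The contribution is the proof, which is simpler in three ways.

1. **One explicit range suffices.** Every feasible pair with $m\ge1$ satisfies $m\le2^n$ and $n\le2^{m-1}$. We construct rigid sets only up to half of each bound (Proposition 3). The Theorem follows formally, and we never have to extend an unknown extremal example.
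2. **The constructions have no exceptional cases.** There is one for $m\le n+1$ and one for $m\ge n+2$. The first is Boutin's $m\times(m-1)$ path matrix, padded more freely so that it works from $m=5$ on. The second is the main new ingredient: a geodesic path together with an almost arbitrary set of odd vertices.
3. **An orbit count replaces the exhaustive check.** The lower bounds $\rho_n\ge5$ and $\nu_m\ge4$ come down to $18<24$.

Both recursions are proved in full. We also deduce a recursion for $\rho$ that does not involve $\nu$ (Corollary 4).

Some ideas are borrowed. Lemma 1 reformulates Boutin's characteristic matrices, and its consequence (1) is Stong's complementation theorem. Both are reproved here. Adding a vertex to a path to break its symmetry is a familiar device; compare [1, 4]. Playing rows against columns by complementation is in the spirit of the work on products of two complete graphs in [5, 6].

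The only outside fact we use is the standard description of $\operatorname{Aut}(Q_n)$: its elements are the maps of $\{0,1\}^n$ that permute the coordinates and complement some of them. We write $[i]=\{1,\dots,i\}$ and $[0]=\varnothing$.

## 2. Splits

For $m\ge1$, a *split* of $[m]$ is an unordered pair $\{A,[m]\setminus A\}$, where $A\subseteq[m]$ may be empty. There are $2^{m-1}$ splits, and the symmetric group $S_m$ acts on them.

**Lemma 1.** *For $m\ge1$, the pair $(m,n)$ is feasible if and only if some set of $n$ splits of $[m]$ is rigid under $S_m$.*

*Proof.* Consider a binary $m\times n$ matrix. Its rows are vertices $x_1,\dots,x_m$ of $Q_n$. Each column splits $[m]$ into the positions of its zeros and of its ones. Every list of $m$ vertices, and every list of $n$ splits, arises from such a matrix.

Two columns give the same split exactly when they are equal or complementary, and automorphisms of $Q_n$ act by permuting and complementing columns. Hence:

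- (i) the $n$ splits are distinct if and only if the identity is the only automorphism fixing every $x_i$;
- (ii) a permutation $\sigma\in S_m$ preserves the multiset of splits if and only if some automorphism $g$ satisfies $g(x_i)=x_{\sigma(i)}$ for all $i$.

Suppose the rows are distinct and form a rigid set. The splits are distinct by (i). If $\sigma$ preserves the set of splits, then the automorphism in (ii) preserves the set of rows. It is therefore the identity, and so is $\sigma$.

Conversely, suppose the splits are distinct and form a rigid set. The rows are distinct, since transposing two equal rows would preserve every split. An automorphism preserving the set of rows fixes every row by (ii), so it is the identity by (i). ∎

The complement of a rigid set is rigid. Applying this to vertices and to splits gives, for $m\ge1$,
$$
(m,n)\text{ feasible}\ \Longrightarrow\ (2^n-m,\,n)\text{ and }(m,\,2^{m-1}-n)\text{ feasible}. \tag{1}
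$$
In particular, such a pair satisfies $m\le2^n$ and $n\le2^{m-1}$.

**Lemma 2.** *If $(m,n)$ is feasible, and $m\ge5$ or $n\ge4$, then both $m\ge5$ and $n\ge4$.*

*Proof.* Either hypothesis gives $n\ge2$. So no set of at most one vertex is rigid, and $m\ge2$.

For $m=2,3,4$, the orbits of $S_m$ on splits have sizes $(1,1)$, $(1,3)$ and $(1,4,3)$, respectively. All images of a given set of splits contain the same number of splits from each orbit. The number of images is therefore at most
$$1,\qquad 3,\qquad \tbinom42\tbinom31=18,$$
respectively. A rigid set would have $m!=2,6,24$ images. By Lemma 1, $m\ge5$.

The same argument applies to the feasible pair $(2^n-m,n)$. Thus $2^n\ge10$, and $n\ge4$. ∎

## 3. The construction

**Proposition 3.** *If $5\le m\le2^{n-1}$ and $4\le n\le2^{m-2}$, then $(m,n)$ is feasible.*

*Proof.* In both cases below we require a marked path, forbid the few elements that could disguise it, and fill up to the desired size.

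**Case 1: $m\le n+1$.** We use Lemma 1. Since $m\ge5$, a split has at most one side of size 1 or 2. When it has one, we name the split by that side.

Require the $m-1$ splits
$$\{1\},\quad\{1,2\},\ \{2,3\},\ \dots,\ \{m-2,m-1\}.$$
Forbid $\{m-1\}$ and all other 2-element sets. The number of forbidden splits is
$$
\binom{m-1}{2}+2\ \le\ \binom{m-1}{0}+\binom{m-1}{2}+\binom{m-1}{4}\ \le\ 2^{m-2},
$$
because $[m-1]$ has $2^{m-2}$ subsets of even size. So at least $2^{m-2}$ splits are not forbidden. As $m-1\le n\le 2^{m-2}$, there is a set $F$ of $n$ splits containing all the required splits and no forbidden one.

The 2-element sets in $F$ are the edges of a graph on $[m]$, consisting of the path $1,2,\dots,m-1$ and the isolated vertex $m$. A permutation preserving $F$ is an automorphism of this graph. It cannot reverse the path, since $\{1\}\in F$ and $\{m-1\}\notin F$. So $F$ is rigid.

**Case 2: $m\ge n+2$.** Identify the vertices of $Q_n$ with the subsets of $[n]$, and call a vertex even or odd according to its size. Let $k$ be the even member of $\{n-1,n\}$, so $k\ge4$. Put
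$$P=\{[0],[1],\dots,[k]\},\qquad E=\{[0],[2],\dots,[k]\},\qquad u=\{3\}.$$
The distance from $[i]$ to $[j]$ is $|i-j|$, so $P$ induces a path. This path is reversed by the automorphism
$$r(x_1,\dots,x_n)=(1-x_k,\dots,1-x_1,\ x_{k+1},\dots,x_n).$$
An automorphism fixing $P$ pointwise fixes $\varnothing$, so it is a coordinate permutation. It fixes the coordinates $1,\dots,k$, so it is the identity, as $k\ge n-1$. Thus only the identity and $r$ preserve $P$.

The vertices of $Q_n$ with at least two neighbours in $E$ are
$$[i]\quad\text{and}\quad w_i=[i-1]\cup\{i+1\},\qquad i=1,3,\dots,k-1 .$$
Forbid the $k/2$ vertices $w_i$ and the vertex $r(u)=[k]\setminus\{k-2\}$. None of these lies in $P\cup\{u\}$.

Let $U$ consist of $E$ and all the odd vertices that are not forbidden. Since $|E|=k/2+1$, we have $|U|\ge2^{n-1}\ge m$. Also $|P\cup\{u\}|=k+2\le m$. So we can choose a set $S$ with
$$P\cup\{u\}\subseteq S\subseteq U,\qquad |S|=m .$$

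Let $g$ be an automorphism preserving $S$. It either preserves the two parity classes or exchanges them. The odd vertices $\{1\}$, $\{3\}$, $\{1,2,3\}$ of $S$ are pairwise at distance 2. The even part of $S$ is $E$, which contains no such triple. So $g$ preserves parity, and $g(E)=E$.

The vertices of $S$ with at least two neighbours in $E$ are exactly those of $P\setminus E$. Hence $g(P)=P$. Finally $g\ne r$, since $u\in S$ and $r(u)\notin S$. So $g$ is the identity, and $S$ is rigid. ∎

## 4. Proof of the Theorem

Let $m\ge5$ and $n\ge4$. Proposition 3 applies to the pairs $(n+1,n)$ and $(m,m-1)$. So $\rho_n$ and $\nu_m$ exist, and with Lemma 2 we get
$$
5\le\rho_n\le n+1\le2^{n-1},\qquad 4\le\nu_m\le m-1\le2^{m-2}. \tag{2}
$$
In particular, $\rho_4=5$ and $\nu_5=4$. Since $(m,\nu_m)$ and $(\rho_n,n)$ are feasible, we also have
$$
m\le2^{\nu_m},\qquad n\le2^{\rho_n-1}. \tag{3}
$$

**Part (a).** If $(m,n)$ is feasible, all four inequalities follow from (1) and the minimality of $\nu_m$ and $\rho_n$.

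Suppose $\nu_m\le n\le2^{m-1}-\nu_m$. To prove feasibility we may assume $n\le2^{m-2}$, by (1). If $n=\nu_m$, we are done. Otherwise $m\le2^{\nu_m}\le2^{n-1}$ by (3), and Proposition 3 applies.

Suppose $\rho_n\le m\le2^n-\rho_n$. By (1) we may assume $m\le2^{n-1}$. If $m=\rho_n$, we are done. Otherwise $n\le2^{\rho_n-1}\le2^{m-2}$ by (3), and Proposition 3 applies.

**Parts (b), (c) and (d).** We first show that
$$
\rho_n\le m\iff n\le2^{m-1}-\nu_m. \tag{4}
$$

- If $n\le2^{m-2}$, both sides are true. The right side follows from (2). The left side follows from Proposition 3 if $m\le2^{n-1}$, and from (2) otherwise.
- If $n>2^{m-2}$, then $\rho_n\ge m$ by (3), so the left side says that $(m,n)$ is feasible. The right side says the same by (a), because $n>\nu_m$ by (2).

Next we show that
$$
\nu_m\le n\iff m\le2^n-\rho_n. \tag{5}
$$

- If $m\le2^{n-1}$, both sides are true. The right side follows from (2). The left side follows from Proposition 3 if $n\le2^{m-2}$, and from (2) otherwise.
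- If $m>2^{n-1}$, then $\nu_m\ge n$ by (3), so the left side says that $(m,n)$ is feasible. The right side says the same by (a), because $m>\rho_n$ by (2).

In view of (2), taking $m=5$ in (4) and $n=4$ in (5) gives (b). Applying (4) to $m$ and $m-1$ gives (c). Applying (5) to $n$ and $n-1$ gives (d).

**Part (e).** By (3), $\rho_n\ge1+\lceil\log_2n\rceil$. For $n\ge5$, the number $m=2+\lceil\log_2n\rceil$ satisfies $m\ge5$ and $n\le2^{m-2}$. So $\rho_n\le m$ by the first case in the proof of (4). ∎

## 5. A recursion for the cost alone

Boutin [3, Question 1] asks for a more direct way to express the recursion. One can eliminate $\nu$ altogether.

**Corollary 4.** *We have $\rho_4=5$. For $n\ge5$, put $a=\lceil\log_2n\rceil$ and $d=2^a-n$, so that $0\le d<2^{a-1}<n$. Then*
$$
\rho_n=\begin{cases}a+1&\text{if } d\ge4\text{ and }a+\rho_d<2^d,\\[2pt] a+2&\text{otherwise.}\end{cases}
$$

*Proof.* By (e), $\rho_n=a+1$ if $(a+1,n)$ is feasible, and $\rho_n=a+2$ otherwise. By (1), the pair $(a+1,n)$ is feasible exactly when $(a+1,d)$ is.

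Suppose these pairs are feasible. Lemma 2 gives $a+1\ge5$ and then $d\ge4$. By (a), $a+1\le2^d-\rho_d$.

Conversely, suppose $d\ge4$ and $a+1\le2^d-\rho_d$. From $4\le d<2^{a-1}$ we get $a+1\ge5$, and the first case in the proof of (4) gives $\rho_d\le a+1$. So $(a+1,d)$ is feasible by (a). ∎

For example, $10+\rho_4<2^4$ gives $\rho(Q_{1020})=11$, whereas $11+\rho_4=2^4$ gives $\rho(Q_{2044})=13$.

## References

[1] B. Bogstad and L. J. Cowen, The distinguishing number of the hypercube, *Discrete Math.* 283 (2004), 29–35.

[2] D. L. Boutin, Small label classes in 2-distinguishing labelings, *Ars Math. Contemp.* 1 (2008), 154–164.

[3] D. L. Boutin, The cost of 2-distinguishing hypercubes, *Discrete Math.* 344 (2021); arXiv:2007.15948.

[4] D. Boutin, S. Cockburn, L. Keough, S. Loeb and P. Rombach, Symmetry parameters of various hypercube families, arXiv:2110.04154.

[5] M. J. Fisher and G. Isaak, Distinguishing colorings of Cartesian products of complete graphs, *Discrete Math.* 308 (2008), 2240–2246; arXiv:math/0607465.

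[6] W. Imrich, J. Jerebic and S. Klavžar, The distinguishing number of Cartesian products of complete graphs, *European J. Combin.* 29 (2008), 922–929.
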